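\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity criterion and Liouville theorems]{A pointwise regularity criterion and Liouville theorems for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

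\begin{abstract}
For the complex $k$-Hessian equation with smooth positive right-hand side, we show that a continuous weak solution is smooth near a point exactly when a strictly $k$-subharmonic function touches it from below there. The corresponding interior estimate needs no gradient bound and no modulus of continuity. We also prove that an entire solution of $\sigma_{2}=1$ is a quadratic polynomial exactly when it lies above a strictly $2$-subharmonic quadratic polynomial. The same holds for every $k$ if the complex Hessian is bounded from below, or if the growth is only slightly faster than quadratic.
\end{abstract}

\maketitle

\section{Introduction}

Let $2\leq k\leq n$, let $\Omega$ be a domain in $\CC^{n}$ and put $\omega:=\ddbar|z|^{2}$. For a Hermitian matrix $H$, let $\sigma_{j}(H)$ be the $j$-th elementary symmetric function of its eigenvalues, and set
\[
\Gamma_{k}:=\{H:\sigma_{1}(H)>0,\dots,\sigma_{k}(H)>0\}.
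\]
A $C^{2}$ function $u$ is called $k$-subharmonic if $(u_{i\ov{j}})\in\ov{\Gamma}_{k}$, and strictly $k$-subharmonic if $(u_{i\ov{j}})\in\Gamma_{k}$. We write $\sigma_{k}[u]:=\sigma_{k}(u_{i\ov{j}})$ and $\Delta u:=\sigma_{1}[u]$. A continuous function is $k$-subharmonic if its mollifications are, and then $\sigma_{k}[u]$ is defined as a measure (B\l ocki \cite{Blocki05}). Given a smooth positive function $f$, we study the complex $k$-Hessian equation
\begin{equation}\label{CHE}
\begin{cases}
\ \sigma_{k}[u]=f \ \text{in $\Omega$},\\[1mm]
\ \text{$u$ is continuous and $k$-subharmonic}.
\end{cases}
\end{equation}
For $k=n$, this is the complex Monge--Amp\`ere equation.

On compact K\"ahler manifolds, the last missing a priori estimate for this equation was the gradient estimate. Dinew--Ko\l odziej \cite{DK17} deduced it from the estimate of Hou--Ma--Wu \cite{HMW10} and a Liouville theorem. Chu--Liu \cite{CL26a} replaced the Liouville theorem by a modulus of continuity estimate, and Guo--Song \cite{GS26} found a direct proof. These results are global. Locally, singularities do occur. By B\l ocki \cite{Blocki99},
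\begin{equation}\label{example}
u=2|z_{1}|(1+|z_{2}|^{2})+|z_{3}|^{2}+\dots+|z_{k}|^{2}
\end{equation}
solves \eqref{CHE} on $\CC^{n}$ with $f=1$. Interior regularity theorems have therefore mostly assumed some initial smoothness, such as $W^{2,p}$ \cite{DK14} or $C^{1,\alpha}$ \cite{DHH26}; see also \cite{JLZ26}.

The question of which solutions are smooth is tied to the classification of entire solutions. Sz\'ekelyhidi asked whether an entire solution of $\det(u_{i\ov{j}})=1$ comparable to $1+|z|^{2}$ must be quadratic. This was proved by Chu--Liu \cite{CL26b} and Hu--Sheng \cite{HS26}. The latter paper gives an interior estimate under a quadratic lower bound, and shows that no upper bound is needed.

\begin{theorem}[Hu--Sheng \cite{HS26}]\label{HS}
An entire plurisubharmonic solution of $\det(u_{i\ov{j}})=1$ with $u\geq a\sum_{i}(\mathrm{Re}\,z_{i})^{2}$ for some $a>0$ is a quadratic polynomial.
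\end{theorem}

For the real $k$-Hessian equation, rigidity under a quadratic lower bound was proved for convex solutions in \cite{BCGJ03}, for $(k+1)$-convex solutions in \cite{LRW16}, and in general by Hu--Jiao \cite{HJ26}. This paper treats the complex equation with $k<n$. Our first result is an interior estimate whose structural hypothesis is contact from below at a single point.

\begin{theorem}\label{main result}
Let $u$ be a solution of \eqref{CHE} in $B_{1}$, let $P$ be a real quadratic polynomial, and let $a,\Lambda_{0}>0$. Suppose that $P-a|z|^{2}$ is $k$-subharmonic and
\[
u(0)=P(0), \qquad P\leq u\leq P+\Lambda_{0} \ \text{in $B_{1}$}, \qquad \Delta P+\|\log f\|_{C^{3}(B_{1})}\leq\Lambda_{0}.
\]
Then there are $r_{0},C>0$ depending only on $n$, $k$, $a$ and $\Lambda_{0}$ such that $u$ is smooth in $B_{r_{0}}$ and
\[
\|u-P\|_{C^{3}(B_{r_{0}})}\leq C.
\]
\end{theorem}

This determines the regular set of an arbitrary solution. We say that $\vp$ touches $u$ from below (above) at $x$ if $u-\vp$ has a local minimum (maximum) at $x$.

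\begin{corollary}\label{regular set}
Let $u$ be a solution of \eqref{CHE}.
\begin{enumerate}
\item[(i)] $u$ is smooth near $x$ if and only if some strictly $k$-subharmonic $C^{2}$ function touches $u$ from below at $x$.
\item[(ii)] $u$ is smooth outside a relatively closed set of Lebesgue measure zero.
\end{enumerate}
\end{corollary}

Our second result concerns entire solutions.

\begin{theorem}\label{Liouville}
Let $u$ be a solution of \eqref{CHE} on $\CC^{n}$ with $f=1$. Suppose that $u\geq P$ for a strictly $k$-subharmonic quadratic polynomial $P$, for instance $P=a|z|^{2}-b$ with $a>0$. Then $u$ is a quadratic polynomial in each of the following cases:
\begin{enumerate}
\item[(i)] $k=2$;
\item[(ii)] $u+K|z|^{2}$ is plurisubharmonic for some constant $K$;
\item[(iii)] $\liminf_{R\to\infty}R^{-2-\kappa}\sup_{B_{R}}u=0$, where $\kappa>0$ depends only on $n$, $k$ and $P$.
\end{enumerate}
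\end{theorem}

Cases (i) and (ii) assume nothing about $u$ from above, and together they cover every $k$ when $n\leq3$. For $k=n$, case (ii) is Theorem \ref{HS}, after adding a pluriharmonic polynomial to $u$. Example \eqref{example} with $P=0$ shows that strictness cannot be dropped in Theorem \ref{main result} or Theorem \ref{Liouville}. For $3\leq k\leq n-1$, we have not been able to decide whether $u\geq P$ alone is enough in Theorem \ref{Liouville}.

The main point of both theorems is to turn a quadratic lower bound into a quadratic upper bound. No Harnack inequality does this: the positive functions $e^{N\mathrm{Re}\,z_{1}}$ satisfy $\sigma_{k}=0$ for every $N$. For Theorem \ref{main result}, we compare $u$ with its mollification on a long sequence of balls. The lower bound improves the comparison at each scale, and an energy inequality then forces a large quadratic growth constant to decay (Theorem \ref{growth estimate}). For Theorem \ref{Liouville} (i), we prove a monotonicity formula for $\sigma_{2}$ which survives truncation to sublevel sets (Lemma \ref{monotonicity}). For (ii), we use a Gr\"otzsch type inequality for the Monge--Amp\`ere capacity.

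Several ingredients are adapted from earlier work. Comparison with mollifications goes back to Bedford--Taylor \cite{BT76}. For $k=n$ and constant $f$, an estimate of the same form as Proposition \ref{mollification} appears in Hu--Tu \cite{HT26}; what matters here is that our constants $M$ and $N$ are independent of the upper growth constant. The auxiliary Monge--Amp\`ere equation is the method of Guo--Phong--Tong \cite{GPT23}, used locally as in \cite[\S5]{CL26a}. The way we apply the theorems of Evans--Krylov and Savin follows Wang \cite{Wang12,Wang13}.

Section \ref{sec:preliminaries} fixes notation and recalls the tools. Section \ref{sec:growth} contains the quadratic growth estimate. Theorem \ref{main result} and Corollary \ref{regular set} are proved in Section \ref{sec:proof}, and Theorem \ref{Liouville} in Section \ref{sec:entire}.

\section{Preliminaries}\label{sec:preliminaries}

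\subsection{Weak solutions}
Set $F(H):=\sigma_{k}(H)^{1/k}$ on $\ov{\Gamma}_{k}$ and $F:=0$ elsewhere. Write $F[\vp]:=F(\vp_{i\ov{j}})$ and $g:=f^{1/k}$. By G{\aa}rding's inequalities, $F$ is concave and superadditive on $\ov{\Gamma}_{k}$, and $\alpha_{1}\wedge\dots\wedge\alpha_{k}\wedge\omega^{n-k}\geq0$ whenever the $(1,1)$-forms $\alpha_{i}$ have coefficient matrices in $\ov{\Gamma}_{k}$. Moreover, $|H|\leq\sigma_{1}(H)$ on $\ov{\Gamma}_{k}$, and $F(H)\geq(\det H)^{1/n}$ for $H\geq0$.

For continuous $k$-subharmonic functions, the measure $\sigma_{k}[u]$ is weakly continuous under locally uniform convergence and obeys the comparison principle \cite{Blocki05}. Consequently a solution of \eqref{CHE} is a viscosity solution (see \cite{Lu13}): if $\vp\in C^{2}$ touches $u$ from below at $x$, then $F[\vp](x)\leq g(x)$, and if it touches from above, then $F[\vp](x)\geq g(x)$.

Fix a smooth radial mollifier which is positive exactly on $B_{1}$, and let $u_{\rho}$ be the mollification of $u$ at scale $\rho$. For each $H\in\Gamma_{k}$, concavity gives $F^{i\ov{j}}(H)u_{i\ov{j}}\geq g$ in the viscosity sense, hence in distributions. Mollifying and taking the infimum over $H$, we get
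\begin{equation}\label{subsolution}
F[u_{\rho}](x)\geq\inf_{B_{\rho}(x)}g.
\end{equation}
Since $u$ is subharmonic, $u_{\rho}\geq u$, $u_{\rho}$ increases with $\rho$, and
\begin{equation}\label{L1}
\int_{B_{r}}(u_{\rho}-u)\leq C_{n}\rho^{2}\int_{B_{r+\rho}}\Delta u.
\end{equation}

\subsection{Auxiliary Monge--Amp\`ere equation}

\begin{lemma}\label{auxiliary}
Let $\delta>0$ and let $E\subset\ov{B}_{r}$ be compact with $|E|\leq\delta r^{2n}$. There is a plurisubharmonic $\psi\in C^{\infty}(\ov{B}_{r})$ with $F[\psi]\geq1$ on $E$ and $-C_{n}\delta^{\frac{1}{2n}}r^{2}\leq\psi\leq0$.
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. Choose a smooth $G>0$ with $G\geq1$ on $E$ and $\int_{B_{1}}G^{2}\leq2\delta$. By \cite{CKNS85}, the equation $\det(\psi_{i\ov{j}})=G$ has a smooth plurisubharmonic solution with zero boundary values. By \cite{Kol96}, $\|\psi\|_{L^{\infty}}\leq C_{n}\|G\|_{L^{2}}^{1/n}$.
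\end{proof}

\subsection{Energy inequality}
The next lemma is a variant of an inequality of B\l ocki \cite{Blocki93}.

\begin{lemma}\label{energy}
Let $v$ and $q$ be $k$-subharmonic on a bounded open set $D$, with $v$ continuous and $q$ smooth. Suppose that $\eta:=(q-v)_{+}$ has compact support in $D$. Let $\phi$ be smooth and plurisubharmonic on $\CC^{n}$, with $-L\leq\phi\leq0$ on $D$ and $\ddbar\phi\geq c\,\omega>0$ on a ball $B$. Then $\Phi:=\eta^{(k+2)/2}$, extended by zero, belongs to $W^{1,2}(B)$ and
\[
\int_{B}|\nabla\Phi|^{2}\leq C_{n}(L/c)^{k-1}\int_{D}\eta^{2}\,\sigma_{k}[v].
\]
\end{lemma}

\begin{proof}
By mollification and lower semicontinuity, assume that $v$ is smooth. Put
\[
T_{j}:=(\ddbar v)^{j}\wedge(\ddbar\phi)^{k-1-j}\wedge\omega^{n-k}.
\]
For $p\geq3$, since $\ddbar q\wedge T_{j}\geq0$,
\begin{equation}\label{power}
\ddbar\eta^{p}\wedge T_{j}\geq\big(p(p-1)\eta^{p-2}\sqrt{-1}\de\eta\wedge\dbar\eta-p\eta^{p-1}\ddbar v\big)\wedge T_{j}.
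\end{equation}
Integrating this with $p=k+2$ and $j=0$ gives
\[
c^{k-1}\int_{B}|\nabla\Phi|^{2}\leq C_{n}\int_{D}\eta^{k+1}\ddbar v\wedge T_{0}.
\]
Multiplying \eqref{power} by $\phi\leq0$ and integrating by parts gives
\[
\int_{D}\eta^{p}\ddbar\phi\wedge T_{j}\leq pL\int_{D}\eta^{p-1}\ddbar v\wedge T_{j}.
\]
Apply this with $p=k+2-j$ for $j=1,\dots,k-1$.
\end{proof}

\subsection{Small perturbation theorem}

\begin{theorem}[Savin \cite{Savin07}]\label{Savin}
Let $G(X,z)$ be defined for real symmetric matrices $X$ and $z\in B_{1}$, be nondecreasing in $X$, and satisfy $G(0,z)=0$. Suppose that $G$ is uniformly elliptic and bounded in $C^{2}$ on $\{|X|\leq\delta\}\times B_{1}$. Then there are $\ve,\alpha>0$, depending only on $n$, $\delta$, the ellipticity constants and the $C^{2}$ bound, such that every viscosity solution of $G(D^{2}v,z)=0$ in $B_{1}$ with $|v|\leq\ve$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\leq\delta$.
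\end{theorem}

\subsection{Normalization}

\begin{definition}
Fix $\Lambda\geq1$. A pair $(u,Q)$ is \emph{normalized} on $B_{R}$, where $R\leq\infty$, if $u$ solves \eqref{CHE} in $B_{R}$, the Hermitian form $Q=\sum Q_{i\ov{j}}z_{i}\ov{z}_{j}$ is $k$-subharmonic, and
\[
g\leq\Lambda, \qquad \Delta Q\leq\Lambda, \qquad U:=u-Q\geq|z|^{2}.
\]
\end{definition}

This notion is preserved by the rescaling $u\mapsto r^{-2}u(rz)$. If $u\geq P$ and $P-a|z|^{2}$ is $k$-subharmonic, set
\begin{equation}\label{normalize}
U:=a^{-1}(u-P)+|z|^{2}, \qquad Q:=a^{-1}\sum P_{i\ov{j}}z_{i}\ov{z}_{j}-|z|^{2}.
\end{equation}
Then $U+Q$ differs from $u/a$ by a pluriharmonic quadratic polynomial, so $(U+Q,Q)$ is normalized for suitable $\Lambda$. From now on, constants depend only on $n$, $k$ and $\Lambda$ unless stated otherwise.

For a normalized pair, $0\leq Q_{\rho}-Q\leq C\rho^{2}$, and $U+\Lambda|z-x|^{2}$ is nonnegative and subharmonic. Therefore
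\begin{equation}\label{mean value}
U_{\rho}-U\leq u_{\rho}-u\leq U_{\rho}+C\rho^{2}, \qquad \sup_{B_{\rho/2}(x)}U\leq C\big(U_{\rho}(x)+\rho^{2}\big).
\end{equation}

\section{Quadratic growth estimate}\label{sec:growth}

The goal of this section is the following upper bound.

\begin{theorem}\label{growth estimate}
There are $A_{0},C,\kappa>0$ such that, if $(u,Q)$ is normalized on $B_{R}$, $0<r\leq R<\infty$ and $U(0)\leq r^{2}$, then
\[
r^{-2}\sup_{B_{r}}U\leq\max\Big\{A_{0},\ C(r/R)^{\kappa}R^{-2}\sup_{B_{R}}U\Big\}.
\]
\end{theorem}

\subsection{Comparison on a set of small measure}

\begin{lemma}\label{comparison}
Let $(u,Q)$ be normalized on $B_{2R}$. Let $2\leq r\leq R$ and $0<\rho\leq1$, let $D\subset B_{r}$ be open, and let $\ell$ be affine with $\ell\leq|z|^{2}$. Put $w:=u_{\rho}-u-m$ for a constant $m$. Suppose that $\theta,\delta>0$ satisfy
\[
\osc_{B_{2R}}g\leq\theta\Lambda, \qquad |\ov{D}\cap\{w\geq0\}|\leq\delta r^{2n}, \qquad w\leq\theta(U-\ell) \ \text{on $\de D$}.
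\]
Then $w\leq\theta\big(U-\ell+C_{0}\delta^{\frac{1}{2n}}r^{2}\big)$ in $D$.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{auxiliary} with $E=\ov{D}\cap\{w\geq0\}$. It suffices to show that $w-\theta(U-\ell-3\Lambda\psi)\leq0$. This holds on $\de D$. If this function has a positive maximum at $x\in D$, then $w(x)>0$, so $x\in E$. Moreover,
\[
\vp:=\frac{u_{\rho}+\theta(Q+\ell+3\Lambda\psi)}{1+\theta}
\]
touches $u$ from below at $x$. By \eqref{subsolution} and superadditivity,
\[
(1+\theta)F[\vp](x)\geq\inf_{B_{2R}}g+3\theta\Lambda\geq g(x)+2\theta\Lambda>(1+\theta)g(x).
\]
This contradicts the viscosity inequality.
\end{proof}

\subsection{Estimate of the mollification}

\begin{proposition}\label{mollification}
There is a constant $M$, and for each $\ve\in(0,1]$ a constant $N=N(\ve)\geq2$, with the following property. Let $R\geq N$ and $A\geq1$. Let $(u,Q)$ be normalized on $B_{2R}$, with $U\leq A(1+|z|^{2})$ and $\osc g\leq\ve A\Lambda$ there. Then for $0<\rho\leq1$,
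\[
0\leq u_{\rho}-u\leq MA\rho^{2}+\ve A(U+1) \quad \text{on $\ov{B}_{R/N}$}.
\]
\end{proposition}

\begin{proof}
Put $w:=u_{\rho}-u-MA\rho^{2}$ and let $2\leq r\leq R$. Testing $\Delta U$ against a cutoff function in $B_{2r}$ gives $\int_{B_{3r/2}}\Delta u\leq CAr^{2n}$. By \eqref{L1}, $|\ov{B}_{r}\cap\{w\geq0\}|\leq\delta r^{2n}$ with $\delta=C/M$. Fix $M$ so that $C_{0}\delta^{\frac{1}{2n}}\leq1/32$.

By \eqref{mean value}, $w\leq C_{1}Ar^{2}$ on $\ov{B}_{r}$ for some $C_{1}\geq1$. Let $\theta(r)$ be the least number $\theta\geq\ve A$ such that
\[
w\leq\theta\big(U-\tfrac{3}{4}r^{2}\big) \quad \text{on $\de B_{r}$}.
\]
Since $U\geq r^{2}$ on $\de B_{r}$, we have $\theta(r)\leq4C_{1}A$. For $|x|\leq r/2$, the affine function $\ell(z):=|z|^{2}-|z-x|^{2}$ is at most $\frac{3}{4}r^{2}$ on $\de B_{r}$. Lemma \ref{comparison} with $D=B_{r}$ gives
\begin{equation}\label{one step}
w(x)\leq\theta(r)\big(U(x)-|x|^{2}+r^{2}/32\big).
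\end{equation}

Now let $r\geq4$, $|x|=s:=r/2$ and $Y:=U(x)-\frac{3}{4}s^{2}$. If $Y\leq C_{1}s^{2}/\ve$, then \eqref{one step} yields
\[
w(x)\leq\theta(r)\big(Y-s^{2}/8\big)\leq\Big(1-\frac{\ve}{8C_{1}}\Big)\theta(r)Y.
\]
Otherwise, $w(x)\leq C_{1}As^{2}\leq\ve AY$. Hence
\[
\theta(r/2)\leq\max\Big\{\ve A,\ \Big(1-\frac{\ve}{8C_{1}}\Big)\theta(r)\Big\}.
\]
Choose an integer $J$ with $4C_{1}(1-\frac{\ve}{8C_{1}})^{J}\leq\ve$. Then $\theta(r)=\ve A$ for $2\leq r\leq2^{-J}R$. Set $N:=2^{J+1}$. For $|x|\leq R/N$, the result follows from \eqref{one step} with $r=2\max\{1,|x|\}$.
\end{proof}

\subsection{Decay of a large growth constant}

\begin{proposition}\label{decay}
There are $A_{0},R_{0}\geq1$ with the following property. If $(u,Q)$ is normalized on $B_{R_{0}}$, $U(0)\leq1$ and $U\leq A(1+|z|^{2})$ with $A\geq A_{0}$, then $U\leq A/32$ on $B_{1/4}$.
\end{proposition}

\begin{proof}
We will choose a small $\gamma>0$, then a large $K\geq2$, and then a large $A_{0}\geq K^{2}$. Constants denoted by $c$, $C$ or $C_{2}$ do not depend on these choices. Set $\ve:=K^{-2}$, $R_{0}:=2N(\ve)K$ and
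\[
D:=\{U<K^{2}\}\subset B_{K}, \qquad w:=u_{1/2}-u-\gamma A, \qquad E:=\ov{D}\cap\{w\geq0\}.
\]

\medskip\noindent
{\bf Step 1.} $w\leq C_{2}A$ on $\ov{D}$, and $U\leq CA$ on $B_{1/2}(x)$ for all $x\in\ov{D}$.
\medskip

Since $\ve A\geq1$ and $0<g\leq\Lambda$, the oscillation hypothesis of Proposition \ref{mollification} holds. Hence $u_{1}-u\leq C_{2}A$ on $\ov{D}$, where $C_{2}:=M+2$. The first claim follows from $u_{1/2}\leq u_{1}$. The second follows from \eqref{mean value}, because $U_{1}\leq K^{2}+C_{2}A\leq CA$ on $\ov{D}$.

\medskip\noindent
{\bf Step 2.} $|E|\leq C\gamma^{-1}K^{2n-2}$.
\medskip

For $x\in E$, \eqref{mean value} and Step 1 give
\[
\gamma A-C\leq U_{1/2}(x)\leq2K^{2}+CA\,\big|B_{1/2}(x)\cap\{U\geq2K^{2}\}\big|.
\]
If $A_{0}$ is large in terms of $\gamma$ and $K$, the last set therefore has measure at least $c\gamma$. The function $\Phi:=(2-U/K^{2})_{+}^{(k+2)/2}$ vanishes on this set, while $\Phi(x)\geq1$. Apply Lemma \ref{energy} on $B_{2K}$ with $v=u/K^{2}$, $q=2+Q/K^{2}$ and $\phi=|z|^{2}-4K^{2}$. We get
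\[
\int_{\CC^{n}}|\nabla\Phi|^{2}\leq CK^{2(k-1)}K^{-2k}K^{2n}=CK^{2n-2},
\]
and consequently
\[
c\gamma|E|\leq\int_{B_{1/2}}\int_{\CC^{n}}|\Phi(x+y)-\Phi(x)|^{2}\,dx\,dy\leq CK^{2n-2}.
\]

\medskip\noindent
{\bf Step 3.} Choice of the constants.
\medskip

On $\de D$ we have $U=K^{2}$, so $w\leq\theta U$ there with $\theta:=C_{2}A/K^{2}\geq1$. Lemma \ref{comparison}, with $r=K$, $\ell=0$ and $\delta=C/(\gamma K^{2})$, gives
\[
w(0)\leq C_{2}A\Big(K^{-2}+C(\gamma K^{2})^{-\frac{1}{2n}}\Big)\leq\gamma A
\]
once $K$ is large in terms of $\gamma$. By \eqref{mean value}, $U_{1/2}(0)\leq1+2\gamma A$ and $\sup_{B_{1/4}}U\leq C(1+\gamma A)$. This is at most $A/32$ if $C\gamma\leq1/64$ and $A_{0}\geq64C$.
\end{proof}

\subsection{Proof of Theorem \ref{growth estimate}}

\begin{proof}[Proof of Theorem \ref{growth estimate}]
Take $A_{0}$ and $R_{0}$ from Proposition \ref{decay}. Define $\kappa$ by $(4R_{0})^{\kappa}=2$ and set $C:=(4R_{0})^{2+\kappa}$. Let $b(r)$ denote the right-hand side of the asserted inequality, which we may assume finite. It is nondecreasing, and $b(4R_{0}r)\leq2b(r)$.

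The inequality is trivial for $r\geq R/(4R_{0})$. Let $r$ be smaller, and suppose that it is known for all radii in $[4r,R]$. Rescaled by $4r$, the pair satisfies the hypotheses of Proposition \ref{decay} with $A=b(4R_{0}r)$. Thus $r^{-2}\sup_{B_{r}}U\leq A/2\leq b(r)$. The theorem follows by induction.
\end{proof}

\section{Proofs of Theorem \ref{main result} and Corollary \ref{regular set}}\label{sec:proof}

We first identify the possible blow-up limits.

\begin{lemma}\label{two-sided}
Let $(u,Q)$ be normalized on $\CC^{n}$ with $f$ constant. If $U\leq A(1+|z|^{2})$ for some $A\geq1$, then $u$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
Letting $R\to\infty$ and then $\ve\to0$ in Proposition \ref{mollification}, we get $0\leq u_{\rho}-u\leq MA\rho^{2}$. Letting $\rho\to0$ shows that $\Delta u$ is bounded. So $u\in W^{2,p}_{\mathrm{loc}}$ for all finite $p$, and almost everywhere $(u_{i\ov{j}})$ lies in a fixed compact set $\mathcal{K}\subset\{F=g\}\subset\Gamma_{k}$. The operator
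\[
\widetilde{F}(D^{2}v):=\min_{H\in\mathcal{K}}F^{i\ov{j}}(H)v_{i\ov{j}}
\]
is concave and uniformly elliptic in the real Hessian. By concavity and homogeneity of $F$, we have $\widetilde{F}(D^{2}u)=g$ almost everywhere, hence in the viscosity sense \cite{Lions83}. The Evans--Krylov theorem \cite[Theorem 6.6]{CC95} gives
\[
R^{2+\alpha}[D^{2}u]_{C^{\alpha}(B_{R/2})}\leq C'\big(\|u\|_{L^{\infty}(B_{R})}+R^{2}\big),
\]
with $\alpha>0$ and $C'$ independent of $R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main result}]
Normalize by \eqref{normalize}, so that $U(0)=0$. Theorem \ref{growth estimate} gives $|z|^{2}\leq U\leq A|z|^{2}$ in $B_{1}$, with $A$ depending only on $n$, $k$, $a$ and $\Lambda_{0}$.

Suppose that the theorem fails. Then for each $j$ there is such a pair whose rescaling $(u^{j},Q^{j})$ by $1/j$ has $\|u^{j}\|_{C^{3}(B_{1/4})}\geq j$, the value $\infty$ being allowed. These pairs are normalized on $B_{j}$ and satisfy $U^{j}\leq A|z|^{2}$. Along a subsequence, $Q^{j}$ converges and the right-hand sides $f^{j}$ converge in $C^{3}_{\mathrm{loc}}$ to a positive constant. Proposition \ref{mollification} therefore shows that, for all $L\geq1$ and $0<\rho\leq1$,
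\[
\limsup_{j\to\infty}\,\sup_{B_{L}}|u^{j}_{\rho}-u^{j}|\leq MA\rho^{2}.
\]
For fixed $\rho$, the functions $u^{j}_{\rho}$ are locally bounded in $C^{1}$. By a diagonal argument, a subsequence of $u^{j}$ converges locally uniformly. By Lemma \ref{two-sided}, the limit is a strictly $k$-subharmonic quadratic polynomial $q$.

By the inverse function theorem and Schauder theory, for large $j$ there are solutions $q^{j}$ of $\sigma_{k}[q^{j}]=f^{j}$ in $B_{1}$ with $q^{j}\to q$ in $C^{4,1/2}(\ov{B}_{1})$. The functions $u^{j}-q^{j}$ tend to zero uniformly and are viscosity solutions of
\[
G^{j}(D^{2}v,z):=F[q^{j}+v]-F[q^{j}]=0.
\]
These operators satisfy the hypotheses of Theorem \ref{Savin} uniformly in $j$. So $u^{j}$ is bounded in $C^{2,\alpha}(B_{1/2})$, and then in $C^{3}(B_{1/4})$ by Schauder estimates. This contradiction proves the estimate. Smoothness follows by differentiating the equation.
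\end{proof}

\begin{proof}[Proof of Corollary \ref{regular set}]
For (i), suppose that a strictly $k$-subharmonic $\vp$ touches $u$ from below at $x$, with $\vp(x)=u(x)$. Let $P$ be its second order Taylor polynomial minus $\ve|z-x|^{2}$, with $\ve$ small, and apply Theorem \ref{main result} on a small ball. For the converse, take $\vp=u$.

For (ii), we may assume $\ov{B}_{1}\subset\Omega$. Let $\mathcal{R}$ be the open set of points of $B_{1}$ near which $u$ is smooth. Choose $\chi_{j}\in C_{c}^{\infty}(\mathcal{R})$ with $0\leq\chi_{j}\leq1$ and $|\mathcal{R}\cap\{\chi_{j}<1\}|\to0$. The Dirichlet problem on a ball with smooth boundary values and smooth positive right-hand side has a smooth solution \cite{Li04}. So there are strictly $k$-subharmonic $v_{j}\in C^{\infty}(\ov{B}_{1})$ with
\[
F[v_{j}]=\chi_{j}g+1/j, \qquad |v_{j}-u|\leq1/j \ \text{on $\de B_{1}$}.
\]
We claim that $v_{j}\to u$ uniformly. The function $v_{j}-2|z|^{2}/j$ cannot touch $u$ from above, since this would give $F[v_{j}]\geq g+2/j$ at the contact point. Hence $u-v_{j}\leq3/j$.

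For the lower bound, put $W:=u-v_{j}$ and $m_{j}:=\min_{\de B_{1}}W-\min_{\ov{B}_{1}}W$. If $p\in\mathbb{R}^{2n}$ and $|p|<m_{j}/2$, then $W-p\cdot z$ has an interior minimum point $x$. By (i), $x\in\mathcal{R}$. At $x$ we have $\nabla W=p$, $D^{2}W\geq0$ and
\[
g=F[u]\geq F[v_{j}]+\det(W_{i\ov{l}})^{1/n}.
\]
Thus $\chi_{j}(x)<1$ and $\det D^{2}W\leq4^{n}\det(W_{i\ov{l}})^{2}\leq4^{n}g^{2n}$ at $x$. Here the first determinant inequality follows by averaging $D^{2}W$ with its conjugate under the complex structure. The area formula on $\mathcal{R}$ now gives
\[
m_{j}^{2n}\leq C_{n}\sup_{B_{1}}g^{2n}\cdot|\mathcal{R}\cap\{\chi_{j}<1\}|\to0,
\]
which proves the claim. Therefore $\sigma_{k}[v_{j}]\to f$ weakly. But also $\sigma_{k}[v_{j}]\to f\mathbf{1}_{\mathcal{R}}$ in $L^{1}$, so $|B_{1}\setminus\mathcal{R}|=0$.
\end{proof}

\section{The case of entire solutions}\label{sec:entire}

In view of Lemma \ref{two-sided}, the task is to bound $U$ from above. We begin by showing that its sublevel sets cannot be too small.

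\begin{lemma}\label{density}
Let $(u,Q)$ be normalized on $\CC^{n}$ with $U(0)\leq1$. If $D$ is open, $0\in D\subset B_{r}$ and $U\geq2$ on $\de D$, then $|D|\geq c(n,\Lambda,r)>0$.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{auxiliary} with $E=\ov{D}\cap\{U\leq3/2\}\subset D$. If $|D|$ is small, then $|2\Lambda\psi|<1/2$. The minimum of $U-2\Lambda\psi$ over $\ov{D}$ is then less than $3/2$, so it is attained in $E$. At that point $Q+2\Lambda\psi$ touches $u$ from below and $F[Q+2\Lambda\psi]\geq2\Lambda>g$, a contradiction.
\end{proof}

\subsection{Monotonicity formula for $k=2$}
The next lemma applies the Lelong--Skoda argument (see \cite{Skoda82}) to the form $\sqrt{-1}\de U\wedge\dbar U$. Unlike $\ddbar U$, this form is always positive. Recall that continuous subharmonic functions belong to $W^{1,2}_{\mathrm{loc}}$.

\begin{lemma}\label{monotonicity}
Let $n\geq3$, let $u$ be continuous and $2$-subharmonic on $\CC^{n}$, let $Q$ be a $2$-subharmonic Hermitian form, and put $U:=u-Q$. For $x\in\CC^{n}$ and a smooth nonincreasing function $\eta\geq0$, set
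\[
I(r):=r^{2-2n}\int_{B_{r}(x)}\eta(U)|\nabla U|^{2}.
\]
Then for $0<r<R$,
\[
I(r)\leq I(R)+C_{n}\int_{B_{R}(x)}\frac{\eta(U)\big(\sigma_{2}[u]+\sigma_{2}[Q]\big)+|\eta'(U)|\,\Delta Q\,|\nabla U|^{2}}{\max\{r,|z-x|\}^{2n-4}}.
\]
\end{lemma}

\begin{proof}
Assume first that $u$ is smooth, and put $\Theta:=\sqrt{-1}\de U\wedge\dbar U\wedge\omega^{n-2}$. If $\chi''=\eta$, then
\[
\eta(U)\sqrt{-1}\de U\wedge\dbar U=\ddbar\chi(U)-\chi'(U)\ddbar U.
\]
It follows that
\begin{equation}\label{identity}
\begin{split}
-\ddbar\big(\eta(U)\Theta\big)
&=\eta(U)(\ddbar U)^{2}\wedge\omega^{n-2}+\eta'(U)\,\Theta\wedge\ddbar U\\
&\leq C_{n}\Big(\eta(U)\big(\sigma_{2}[u]+\sigma_{2}[Q]\big)+|\eta'(U)|\,\Delta Q\,|\nabla U|^{2}\Big)\omega^{n}.
\end{split}
\end{equation}
Here we used $\eta'\leq0$, $\Theta\wedge\ddbar u\geq0$ and $\ddbar u\wedge\ddbar Q\wedge\omega^{n-2}\geq0$.

Let $s:=|z-x|^{2}$ and $\phi:=\beta(s)$, where $\beta=0$ for $s\geq R^{2}$ and
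\[
\beta'(s)=\min\{r^{2-2n},s^{1-n}\}-R^{2-2n} \quad \text{for $s\leq R^{2}$}.
\]
Then $\phi\in C^{1,1}$ and $0\leq-\phi\leq2\max\{r,|z-x|\}^{4-2n}$. Since $\beta''\leq0$, the trace of $(\phi_{i\ov{j}})$ on any complex hyperplane is at least
\[
(n-1)\beta'+s\beta''=(n-1)\big(r^{2-2n}\mathbf{1}_{B_{r}(x)}-R^{2-2n}\mathbf{1}_{B_{R}(x)}\big).
\]
Up to a positive dimensional constant, the density of $\Theta\wedge\ddbar\phi$ is $|\nabla U|^{2}$ times the trace of $(\phi_{i\ov{j}})$ on $\ker\de U$. Therefore
\[
c_{n}\big(I(r)-I(R)\big)\leq\int\eta(U)\Theta\wedge\ddbar\phi=\int\phi\,\ddbar\big(\eta(U)\Theta\big).
\]
Inserting \eqref{identity} gives the inequality with the kernel $-\phi$. For continuous $u$, it passes to the limit from $u_{\rho}$, because $u_{\rho}\to u$ locally uniformly and in $W^{1,2}_{\mathrm{loc}}$.
\end{proof}

\begin{proposition}\label{k=2}
Let $k=2$, $n\geq3$, and let $(u,Q)$ be normalized on $\CC^{n}$ with $0<U(0)\leq1$. Then $\sup_{B_{1}}U\leq C$.
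\end{proposition}

\begin{proof}
For $T>0$, let $\mu_{T}$ be the measure with density $\mathbf{1}_{\{U<T\}}|\nabla U|^{2}$.

\medskip\noindent
{\bf Step 1.} For $\lambda=0,1,\dots,2n-2$, every normalized pair on $\CC^{n}$ satisfies
\begin{equation}\label{Morrey}
\mu_{T}(B_{r}(x))\leq CT^{n+1}\big(r/\sqrt{T}\big)^{\lambda} \quad \text{for all $T,r>0$ and $x\in\CC^{n}$}.
\end{equation}

By scaling, it is enough to take $T=1$. Lemma \ref{energy} on $B_{2}$, with $v=u$, $q=Q+2$ and $\phi=|z|^{2}-4$, gives $\mu_{1}(\CC^{n})\leq C$. This settles the case $\lambda=0$ and the case $r\geq1$. Suppose that \eqref{Morrey} holds for some $\lambda\leq2n-3$, and let $r<1$. Apply Lemma \ref{monotonicity} with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$, and let $R\to\infty$. Since $\{U<2\}\subset B_{2}$,
\[
\begin{split}
r^{2-2n}\mu_{1}(B_{r}(x))&\leq C+C\int\max\{r,|z-x|\}^{4-2n}\,d\mu_{2}\\
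&\leq C+C\sum_{j\geq0,\ 2^{j}r\leq1}(2^{j}r)^{4-2n+\lambda}\leq Cr^{3-2n+\lambda}.
\end{split}
\]
This is \eqref{Morrey} for $\lambda+1$.

\medskip\noindent
{\bf Step 2.} $V:=\log U$ has BMO norm at most $C$.
\medskip

Let $B$ be a ball of radius $r$. By \eqref{Morrey} with $\lambda=2n-2$ and $T=e^{t+1}$,
\[
\int_{B\cap\{t\leq V<t+1\}}|\nabla V|^{2}\leq Cr^{2n-2} \quad \text{for all $t\in\mathbb{R}$}.
\]
Let $m$ be a median of $V$ on $B$ and let $L\geq1$. Each of the two functions $\min\{(V-m)_{\pm},L\}$ vanishes on at least half of $B$, and has Dirichlet integral at most $CLr^{2n-2}$ on $B$. The Sobolev--Poincar\'e inequality with exponent $\frac{2n}{n-1}$ gives
\[
|B\cap\{|V-m|\geq L\}|\leq CL^{-\frac{n}{n-1}}|B|.
\]
Integrating in $L$, we obtain $\int_{B}|V-m|\leq C|B|$.

\medskip\noindent
{\bf Step 3.} The upper bound.
\medskip

We finish as in Moser's proof of the Harnack inequality \cite{Moser61}. By the John--Nirenberg inequality, $\int_{B_{2}}U^{p}\int_{B_{2}}U^{-p}\leq C$ for some $p>0$ depending only on $n$ and $\Lambda$. Lemma \ref{density} with $D=\{U<2\}$ bounds the second integral from below, so $\int_{B_{2}}U^{p}\leq C$. For a nonnegative subharmonic function and any $p>0$, the supremum over $B_{1}$ is controlled by the $L^{p}$ mean over $B_{2}$ \cite[Theorem 9.20]{GT}. Apply this to $U+\Lambda|z|^{2}$.
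\end{proof}

\subsection{Solutions with complex Hessian bounded from below}
We use the following facts of pluripotential theory. Here $D$ is a bounded hyperconvex domain.
\begin{enumerate}
\item[(P1)] For a constant $c>0$, there is a plurisubharmonic $p\in C(\ov{D})$ with $\sigma_{n}[p]=c$ and $p=0$ on $\de D$ \cite{Blocki96}.
\item[(P2)] Let $E\subset D$ be a finite union of closed balls. The largest plurisubharmonic $h\leq0$ with $h\leq-1$ on $E$ is continuous on $\ov{D}$. It satisfies $h\geq-1$ in $D$ and $h=0$ on $\de D$, and $\sigma_{n}[h]$ is supported on $E$ \cite[\S4.5]{Klimek91}.
\item[(P3)] If $\vp$ is the largest plurisubharmonic minorant of a bounded continuous function $\Psi$, then $\sigma_{n}[\vp]=0$ on $\{\vp<\Psi\}$. If $\vp\leq p$ are bounded and plurisubharmonic, then $\sigma_{n}[\vp]\leq\sigma_{n}[p]$ on $\{\vp=p\}$ (see \cite{GZ17}).
\item[(P4)] If $\vp\leq h$ are bounded and plurisubharmonic, tend to zero at $\de D$ and have finite Monge--Amp\`ere mass, then $\int(-h)\sigma_{n}[h]\leq\int(-\vp)\sigma_{n}[\vp]$. This follows by repeated integration by parts \cite{Cegrell04}.
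\end{enumerate}

\begin{proposition}\label{semi-psh}
Let $(u,Q)$ be normalized on $\CC^{n}$ with $U(0)\leq1$. If $v:=U+K|z|^{2}$ is plurisubharmonic for some $K\geq0$, then $\sup_{B_{1}}U\leq C(n,k,\Lambda,K)$.
\end{proposition}

\begin{proof}
In this proof, constants may also depend on $K$. Put $b:=2(K+1)$, so that $U\leq v\leq bU/2$. For $j\geq1$, let $D_{j}$ be the component of $\{v<b^{j}\}$ containing $0$. It is hyperconvex and contained in $B_{b^{j/2}}$, and $U\geq2b^{j-1}$ on $\de D_{j}$. By Lemma \ref{density}, $D_{1}$ contains a finite union $E$ of closed balls with $|E|\geq c$. Let $h_{j}$ be given by (P2) on $D_{j}$, and set
\[
c_{j}:=\int_{D_{j}}\sigma_{n}[h_{j}]=\int_{D_{j}}(-h_{j})\sigma_{n}[h_{j}].
\]

\medskip\noindent
{\bf Step 1.} $c_{j+1}\leq(1-\theta)c_{j}+C\theta^{n+1}$ for all $\theta\in(0,1]$.
\medskip

Let $p$ solve $\sigma_{n}[p]=(\Lambda b^{-j})^{n}$ on $D_{j+1}$ as in (P1). By \eqref{subsolution} for $k=n$, the mollifications of $b^{j}p$ have determinant at least $\Lambda^{n}$. Hence $\sigma_{k}[b^{j}p+Q]\geq\Lambda^{k}\geq f$. The comparison principles for $\sigma_{n}$ and $\sigma_{k}$ give
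\[
\Lambda(|z|^{2}-b^{j+1})\leq b^{j}p\leq U-2b^{j}.
\]
Thus $-C\leq p\leq0$ in $D_{j+1}$ and $p\leq-1$ on $\ov{D}_{j}$. Also $\int_{D_{j+1}}\sigma_{n}[p]\leq C$. Define
\[
\Psi:=
\begin{cases}
\ \min\{(1-\theta)h_{j}-\theta,\ 2\theta p\} & \text{in $D_{j}$},\\[1mm]
\ 2\theta p & \text{in $D_{j+1}\setminus D_{j}$}.
\end{cases}
\]
It equals $2\theta p$ near $\de D_{j}$, so it is continuous. Let $\vp$ be its largest plurisubharmonic minorant. Since $2p\leq\Psi\leq0$, and $\Psi\leq-1$ on $E$, we have $2p\leq\vp\leq h_{j+1}$. By (P3),
\[
\sigma_{n}[\vp]\leq\mathbf{1}_{D_{j}\cap\{\vp=(1-\theta)h_{j}-\theta\}}(1-\theta)^{n}\sigma_{n}[h_{j}]+\mathbf{1}_{\{\vp=2\theta p\}}(2\theta)^{n}\sigma_{n}[p].
\]
We have $-\vp\leq1$ on the first contact set and $-\vp\leq C\theta$ on the second. So (P4) gives
\[
c_{j+1}\leq\int_{D_{j+1}}(-\vp)\sigma_{n}[\vp]\leq(1-\theta)c_{j}+C\theta^{n+1}.
\]

\medskip\noindent
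{\bf Step 2.} $v<b^{L}$ on $B_{1}$ for a large constant $L$.
\medskip

Taking $\theta=1$ gives $c_{2}\leq C$. Iterating Step 1 with $\theta=L^{-1+\frac{1}{2n}}$, we get
\[
c_{L}\leq C(1-\theta)^{L-2}+C\theta^{n}\leq CL^{-n+\frac{1}{2}}.
\]
Set $r:=\sqrt{b}+1$ and $\Phi:=(-\frac{1}{2}-h_{L})_{+}^{(n+2)/2}$, extended by zero outside $D_{L}$. Lemma \ref{energy} for $\sigma_{n}$, with $\phi=\log(1+|z|^{2})-\log(1+b^{L})$, yields
\[
\int_{B_{r+1}}|\nabla\Phi|^{2}\leq CL^{n-1}c_{L}\leq CL^{-1/2}.
\]
Suppose that $v(x)\geq b^{L}$ for some $x\in B_{1}$. Since $v$ is plurisubharmonic, every circle $t\mapsto x+e^{\sqrt{-1}t}\zeta$ contains a point where $v\geq b^{L}$, and $\Phi$ vanishes there. We apply the one-dimensional Poincar\'e inequality on almost every such circle and integrate over $\zeta\in B_{r}$. Since $\Phi=2^{-(n+2)/2}$ on $E\subset B_{r}(x)$,
\[
c\leq\int_{B_{r}(x)}\Phi^{2}\leq C\int_{B_{r}(x)}|\nabla\Phi|^{2}\leq CL^{-1/2}.
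\]
This is impossible for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{Liouville}}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Replace $P$ by $P-1$, choose $a>0$ such that $P-a|z|^{2}$ is $k$-subharmonic, and normalize by \eqref{normalize}. Then $U>0$. We claim that
\[
\sup_{B_{r}}U\leq C'r^{2} \quad \text{whenever $r^{2}\geq U(0)$},
\]
with $C'$ independent of $r$. In case (ii), apply Proposition \ref{semi-psh} to the pair rescaled by $r$. This includes $k=n=2$. In case (i) with $n\geq3$, apply Proposition \ref{k=2} in the same way. In case (iii), let $R\to\infty$ along a suitable sequence in Theorem \ref{growth estimate}. Lemma \ref{two-sided} now completes the proof.
\end{proof}

\end{document}
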